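# Relational region logic with hidden couplings: completeness and the number of alignments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relational region logic proves a property of two programs by weaving them into a biprogram whose procedure calls are aligned. The method is known to be sound. We prove that a modest extension of it is complete. Two clients are correct for all libraries that satisfy given relational hypotheses, with private state and hidden coupling relations, exactly when valid biprogram judgments witness this. Every valid biprogram judgment is derivable. The clients may differ, allocate, recurse and diverge. If the library has $k$ modules whose couplings are preserved only by aligned calls, then $k$ fixed weavings suffice, and $k-1$ biprograms may not. If one-sided calls can also preserve a coupling, no finite number of biprograms suffices in general, but one weaving with an integer parameter does.

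## 1 Introduction

A proof about two programs must usually get past calls to code that is known only by its specification. A relational specification describes two calls, one in each program, so it can be used only where those calls are lined up. The relational region logic of Banerjee, Naumann and Nikouei [1] makes this discipline syntactic: the programs are woven into a *biprogram*, which is verified under hypotheses about its aligned calls.

The main results of [1] are soundness of the proof rules and a semantic consistency theorem, which transfers a valid biprogram judgment to the underlying programs. That theorem assumes unary hypotheses, and its safety clause assumes that one program does not diverge. The successor logic [2] has a transfer theorem for relational hypotheses, and its authors remark that a converse is not straightforward to formalize. This paper states and proves a converse.

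As a first example, consider the clients
$$C \;=\; f_1();\,f_2() \qquad\qquad C' \;=\; f_2();\,f_1()$$
where $f_i$ writes $x_i$. Let $\lambda$ stand for a coupling between the private states of two versions of the library, and assume
$$f_i:\ \lambda \Rrightarrow \lambda\wedge x_i\doteq x_i \qquad (i=1,2).$$
That is, two calls of $f_i$ from coupled states preserve the coupling and agree on $x_i$. The goal is agreement on both variables.

No biprogram aligns both pairs of calls. If the procedures share their private state, this is as it should be: each might return the next value of a common counter, and then the goal is false. If they belong to separate modules with separate couplings, the goal is true, and it takes two biprograms to prove it. We show that these cases are typical.

*First contribution:* We turn semantic consistency into an equivalence (Theorem 1). It covers any two clients and unary and relational hypotheses on the heap, and it assumes nothing about termination. One direction is a rule for linking and for hiding couplings, without the restriction in [1, 2] to a single client aligned with itself. The other direction shows that when alignment fails, a library program refutes the goal.

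*Second contribution:* We determine how many alignments are needed (Theorem 2). In particular, loop interchange over a relationally specified procedure escapes every finite family of parameter-free biprograms. This gives a precise form to a limitation suspected in [1].

*Third contribution:* We extend the soundness theorem to soundness and relative completeness (Theorem 3). Hypotheses are used only through the call axioms and structural rules. To our knowledge this is the first completeness theorem for relational region logic.

Section 2 gives background and Section 3 an overview. Sections 4–6 contain the definitions and theorems, and Section 8 lists what is not achieved. The proofs are in Appendices A–C. Appendix D treats libraries without private state, and read effects.

## 2 Background: programs, specifications and libraries

We use the programming language of [1]. Fix finitely many *shared* variables and classes. Variables and fields hold integers, booleans, references, or regions (finite sets of references). A state has a finite set $\mathsf{alloc}$ of typed objects and no dangling references. We identify references with positive integers and null with $0$, but programs can only compare references for equality. Allocation may return any unused reference. Expressions are total and include the usual integer operations, with div and mod.

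The *primitive* commands are $\mathsf{skip}$, $x:=F$, $x:=\mathsf{new}\ K$, $x:=y.f$ and $x.f:=y$. The last two fault on null. A *client* is built from primitives and library calls $m()$ using sequence, $\mathsf{if}$, $\mathsf{while}$ and $\mathsf{let}$. A $\mathsf{let}$ declares parameterless local procedures, which may be mutually recursive.

Each library procedure has a *unary specification* $\mathit{pre}\leadsto\mathit{post}\,[\varepsilon]$ for the left side and one for the right. The assertions are first-order formulas of region logic, so they are invariant under renaming of references. The frame $\varepsilon$ lists variables and expressions $G.f$, which denote the $f$-fields of the objects initially in region $G$. A change from $\sigma$ to $\tau$ is *within* $\varepsilon$ if objects stay allocated with their types, and every variable or old field that changes is listed. As in [1], old values are named by ghost variables.

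A *record* is a triple $(m,\sigma,\tau)$ such that $\sigma\models\mathit{pre}$, $\tau\models\mathit{post}$, and the change is within $\varepsilon$. An *execution* of a client resolves each library call by any record, and faults if the precondition is false. The *trace* of a terminating or faulting execution consists of its initial state, its sequence of records, and its final state or fault.

The library procedures are partitioned into *modules* $M_1,\dots,M_k$, with $k\ge1$, and a set $M_0$ of *ambient* procedures. A *library* gives each of these parts a set of private states. It gives each procedure $m$ a set of transitions $(\sigma,h)\to(\tau,h_1)$, where $(m,\sigma,\tau)$ is a record and $h,h_1$ are private states of its part. There need not be a transition, since a call may diverge. A library *accepts* a trace from given private states if the records of each part can be chained through its transitions.

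Code that meets the unary specifications defines a library, whose private states are the valuations of its private variables. Our counterexamples are programs of a special form, called *scripts* (Appendix A). They are loop-free apart from deliberate divergence. They may test quantifier-free assertions, and they may use $x:=\mathsf{any}\ K$, which assigns null or an arbitrary allocated object of class $K$.

## 3 Overview of the results

A client proof does not know the coupling of module $M_i$ and refers to it by a letter $\lambda_i$. An aligned call preserves the coupling as its hypothesis prescribes, while a one-sided call may destroy it. Some procedures, such as getters, can be declared *observers*, meaning that one-sided calls preserve the coupling too. The worst-case number of biprograms needed is as follows.

| | guards without a parameter | guards with one integer parameter |
|---|---|---|
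| no observers | exactly $k$ | 1 |
| observers allowed | no finite number | 1 |

The heap makes the converse delicate. Agreement between two heaps is relative to a partial bijection on references, called a *refperm*, and a hidden coupling depends on that bijection.

Suppose each client allocates objects $x,y$ and passes the region $\{x,y\}$ to a procedure that requires agreement on the region. Both matchings of the objects satisfy this precondition. Later, depending on the result of an ambient call, the right client may swap $x$ and $y$ before calling a procedure that requires agreement on $x$. A proof that commits to one matching at the first call loses one of the two cases.

Our biprogram semantics therefore records the *set* of refperms at which each coupling holds. For two given traces, a backward induction computes the refperms from which a library can meet all its remaining obligations. If the initial refperm is among them, we write that library as a script. If it is not, the induction says which calls to align in order to exclude the two traces.

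## 4 Relational formulas

A *refperm* between two states is a type-respecting partial bijection between their allocated references. Relational formulas are
$$P ::= F\doteq F' \mid \mathbb A\,G.f \mid \triangleleft p \mid \triangleright p \mid \Diamond P \mid \lambda_i \mid P\wedge P \mid P\Rightarrow P \mid \forall x|x'{:}K.\,P \mid \forall z.\,P .$$
Here $p$ is a unary first-order formula, and $z$ is a *logical variable*, an integer common to both sides. Relative to [1] we add the letters $\lambda_i$ and a term $\#x$ for the integer that is the reference $x$. Formulas without $\#$ are invariant under renaming of references on either side.

A *world* is a tuple $w=(\sigma,\sigma',\pi,U_1,\dots,U_k)$. Here $\pi$ is a refperm between $\sigma$ and $\sigma'$, and each $U_i$ is an upward closed set of refperms between them, all extending $\pi$. For a refperm $\rho\supseteq\pi$, the world $w@\rho$ has $\rho$ in place of $\pi$ and keeps only the extensions of $\rho$ in each $U_i$. Define
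$$w\models\lambda_i \iff \pi\in U_i, \qquad\qquad w\models\Diamond P \iff w@\rho\models P\text{ for some }\rho\supseteq\pi .$$

The other clauses are those of [1]. The formulas $\triangleleft p$ and $\triangleright p$ assert $p$ of $\sigma$ and $\sigma'$ respectively. The formula $F\doteq F'$ says that the left value of $F$ equals the right value of $F'$ modulo $\pi$. The formula $\mathbb A\,G.f$ says that $\pi$ is defined on the objects in $G$ and that corresponding $f$-fields are equal modulo $\pi$. Object quantifiers range over allocated objects.

A formula is *positive* if enlarging the sets $U_i$ preserves its truth. We write $\Lambda$ for $\lambda_1\wedge\dots\wedge\lambda_k$. Worlds, states and traces are finite objects, which we code by integers.

**Lemma 1 (expressiveness).** *A set of worlds, possibly depending on logical variables, is definable by a formula iff it is arithmetical.*

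*Proof.* Truth of a formula is arithmetical by induction, because $\Diamond$ and the object quantifiers range over finite sets computable from the world.

Conversely, a unary formula can say that the state has code $a$. It says that the integers $\#x$, for allocated $x$ of each class, are those listed in $a$, and that every variable and field has the value listed in $a$. Regions are described by membership. The formula
$$\mathit{Rp}(r)\;=\;\forall n,n'.\ \Big((n,n')\in r\iff \bigvee_K\exists x|x'{:}K.\ x\doteq x'\wedge\triangleleft(\#x=n)\wedge\triangleright(\#x'=n')\Big)$$
says that $r$ codes the current refperm. So $\Diamond(\mathit{Rp}(r)\wedge\lambda_i)$ says that $r$ codes a member of $U_i$. Combining these gives a formula $\mathit{World}(a)$ saying that the world has code $a$. An arithmetical set $\varphi$ is then defined by $\exists a.\ \mathit{World}(a)\wedge\varphi(a)$. ∎

A *hypothesis context* $\Phi$ consists of the partition, the unary specifications, a choice of observers in $M_1,\dots,M_k$, and a relational specification
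$$m:\ \lambda_i\wedge R_m\Rrightarrow S_m$$
for each $m\in M_i$ with $i\ge1$. The formula $R_m$ has no letters, and $S_m$ is positive with no letter except $\lambda_i$. Specifications in $\Phi$ contain neither $\#$ nor free logical variables. Typically $S_m$ has the form $\Diamond(\lambda_i\wedge S)$.

Consider a left library, a right library, and for each $i\ge 1$ a *coupling* $L_i(h,h',\rho)$. This relates left and right private states of $M_i$ and a partial bijection, and it is preserved by extending $\rho$. Shared states, private states and a refperm $\pi$ *induce* the world in which $U_i$ consists of the refperms $\rho\supseteq\pi$ with $L_i(h_i,h_i',\rho)$. These data are an *implementation* of $\Phi$ if the following hold for each $m\in M_i$, $i\ge1$.

- **(rel)** Take any left and right transitions of $m$, and any refperm between their initial states. If the induced world before them satisfies $\lambda_i\wedge R_m$, the induced world after them satisfies $S_m$.
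- **(obs)** If $m$ is an observer, every transition of $m$ on one side preserves $L_i$, with its other two arguments fixed.

Let $P$ have no letters and let $Q$ be positive, both over the shared variables. The judgment $C|C':P\Rrightarrow Q$ is *correct* under $\Phi$ if the following holds for every implementation, every value of the logical variables, and all initial data whose induced world satisfies $\Lambda\wedge P$:

- Neither client has an accepted faulting trace.
- For any two accepted terminating traces, the induced final world, with the initial refperm, satisfies $Q$.

The conclusion needs no separate frame. By Lemma 1, $P$ can name the initial states by logical variables, and $Q$ can say that the changes are within given frames.

## 5 Biprograms

Biprograms have the syntax
$$CC ::= (C|C') \mid \lfloor m()\rfloor \mid CC;CC \mid \mathsf{if}\ E|E'\ \mathsf{then}\ CC\ \mathsf{else}\ CC \mid \mathsf{while}\ E|E'\bullet \mathcal A|\mathcal A'\ \mathsf{do}\ CC .$$
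Here $C,C'$ are let-free, $m$ belongs to a module, and the *guards* $\mathcal A,\mathcal A'$ are formulas. The projections $\overleftarrow{CC}$ and $\overrightarrow{CC}$ keep the left or right half of each construct. We identify $\mathsf{skip};C$ and $C;\mathsf{skip}$ with $C$.

Where [1] quantifies over interpretations of the hypotheses, we give each call its most general behaviour. Biprograms run on worlds and never change $\pi$. Unless stated otherwise, each $U_i$ is *carried along*: it is replaced by its upward closure among the refperms between the new states.

- The split $(C|C')$ executes $C$ on the left and then $C'$ on the right. A call of a non-observer of module $M_i$ within a split replaces $U_i$ arbitrarily.
- The *synchronized call* $\lfloor m()\rfloor$, with $m\in M_i$, faults if either unary precondition is false. Otherwise it applies a record on each side and replaces $U_i$. The step from $w$ to $v$ must satisfy, for every refperm $\rho\supseteq\pi$ between the states of $w$,
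$$w@\rho\models\lambda_i\wedge R_m\quad\text{implies}\quad v@\rho\models S_m. \tag{1}$$
- A conditional faults if its two tests disagree, and otherwise takes the common branch.
- A loop with body $CC$ runs $(\overleftarrow{CC}|\mathsf{skip})$ and repeats if $\triangleleft E\wedge\mathcal A$ holds. Failing that, it runs $(\mathsf{skip}|\overrightarrow{CC})$ and repeats if $\triangleright E'\wedge\mathcal A'$ holds. Failing both, it runs $CC$ and repeats if both tests are true, exits if both are false, and otherwise faults.

The judgment $CC:P\Rrightarrow Q$ is *valid* if, for all values of the logical variables, no run from a world satisfying $P$ faults and every terminating such run ends in $Q$.

An *instrumentation* of $C$ is a let-free command that may use extra integer variables and that has the same traces as $C$ once they are erased, whatever their initial values. It may use one ghost primitive, $\mathsf{log}$, which assigns to an extra variable $g$ a positive code of the current state, including the old $g$.

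**Definition.** A *certificate of size $n$* for $C|C':P\Rrightarrow Q$ consists of instrumentations $D,D'$ of $C,C'$, biprograms $CC_1,\dots,CC_n$ with projections $D$ and $D'$, and positive formulas $Q_1,\dots,Q_n$, such that:

1. $(D|\mathsf{skip})$ and $(\mathsf{skip}|D')$ are valid for $\Lambda\wedge P\Rrightarrow\mathit{true}$;
2. each $CC_j:\Lambda\wedge P\Rrightarrow Q_j$ is valid;
3. $(\forall z.\ Q_1\wedge\dots\wedge Q_n)\Rightarrow Q$ is valid.

Here the *parameter* $z$ is a logical variable not free in $P$ or $Q$. The certificate is *parameter-free* if $z$ occurs in no guard.

One instrumentation will suffice. Number the occurrences of subcommands of $C$ from $1$ to $N-1$, and let $pc$ hold a stack of such numbers in base $N$. The loop-free command $\mathit{Next}$ acts on the top entry as follows.

- It executes and pops a primitive, and it just pops a library call.
- It replaces a sequence by its two parts and a conditional by the selected branch.
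- It replaces a $\mathsf{let}$ by its scope and a local call by the procedure body.
- For a loop, it pushes the body if the test is true, and otherwise pops.

Let the expression $\mathit{at}_m$ say that the top entry is a call of the library procedure $m$. With $m_1,\dots,m_q$ the library procedures, define
$$\begin{aligned}C^\flat\;=\;\;& pc:=\text{number of }C;\ g:=0;\ \mathsf{log};\\ &\mathsf{while}\ pc\ne0\ \mathsf{do}\ \big((\mathsf{if}\ \mathit{at}_{m_1}\ \mathsf{then}\ m_1());\dots;(\mathsf{if}\ \mathit{at}_{m_q}\ \mathsf{then}\ m_q());\ \mathit{Next};\ \mathsf{log}\big).\end{aligned}$$
Each iteration performs one step of $C$, so $C^\flat$ is an instrumentation. At the loop head, $g$ determines the trace so far.

A *standard weaving* of $C^\flat$ and $C'^\flat$ runs the two initializations in a split and then aligns the two loops. Its body aligns the corresponding conditionals, using $\lfloor m()\rfloor$ for module procedures and $(m()|m())$ for ambient ones. The body ends with a split of the two commands $\mathit{Next};\mathsf{log}$. Only the guards remain to be chosen. They select a *move*, which is left, right or joint.

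Fix $i\geq 1$. Call a side *waiting* if it has finished or is about to call a procedure of $M_i$. The *lockstep weaving* $LS_i$ selects the first move that applies:

1. left, if the left side is not waiting;
2. right, if the right side is not waiting;
3. joint, if both are about to call the same procedure;
4. left, if the left side has not finished;
5. right.

Its guards test only the two values of $pc$. It does not depend on any specification.

**Theorem 1 (semantic consistency and its converse).** *For a judgment $C|C':P\Rrightarrow Q$ under $\Phi$, the following are equivalent.*

- *(a) It is correct.*
- *(b) It is correct for implementations whose libraries are scripts.*
- *(c) It has a certificate.*
- *(d) It has a certificate of size one whose biprogram is a standard weaving.*

*If $\Phi$ has no observers, these are also equivalent to:*

- *(e) It has a parameter-free certificate whose biprograms are $LS_1,\dots,LS_k$.*

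For one module without observers, correctness thus amounts to condition 1 together with validity of $LS_1:\lambda_1\wedge P\Rrightarrow Q$, and the log can be deleted. Condition 1 replaces the termination assumption of [1]. By the theorem, it is necessary as well.

**Theorem 2 (number of alignments).**

- *(a) For every $k$ there is a correct judgment, under a context with $k$ modules and no observers, that has no parameter-free certificate of size less than $k$.*
- *(b) There is a correct instance of loop interchange, under a context with one procedure, an observer, that has no parameter-free certificate of any size.*

## 6 Relational region logic

The rules are adapted from [1]. Frames are needed only for calls. The *call biprograms* are $(m()|\mathsf{skip})$, $(\mathsf{skip}|m())$ and $\lfloor m()\rfloor$.

A change of world is *permitted* by a call biprogram if it keeps $\pi$, changes each calling side within its frame, and leaves any other side unchanged. It must also carry along every $U_i$ that the semantics of that call carries along. Below, $\mathit{Pre}$ and $\mathit{Post}$ are the conjunctions of the embedded unary preconditions and postconditions of the calling sides.

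- **rPrim.** For primitive $A$, infer $(A|\mathsf{skip}):P\Rrightarrow Q$ from the verification condition of this single step. Likewise on the right.
- **rUnary.** $KK:\mathit{Pre}\Rrightarrow\mathit{Post}$ for each call biprogram $KK$.
- **rCall.** $\lfloor m()\rfloor:\mathit{Pre}\wedge\lambda_i\wedge R_m\Rrightarrow S_m$ for $m\in M_i$.
- **rFrame.** From $KK:P\Rrightarrow Q$ infer $KK:P\wedge F\Rrightarrow Q\wedge F$, provided every change permitted by $KK$ from a world satisfying $P\wedge F$ preserves $F$.
- **rLater.** From $CC:P\Rrightarrow Q$ infer $CC:\Diamond P\Rrightarrow\Diamond Q$, provided no guard depends on $\pi$ or the $U_i$.
- **rAll, rEx.** From $CC:P\Rrightarrow Q$ infer $CC:\forall z.P\Rrightarrow\forall z.Q$ and $CC:\exists z.P\Rrightarrow\exists z.Q$, provided $z$ occurs in no guard.
- **rSplit.** From $(C|\mathsf{skip}):P\Rrightarrow R$ and $(\mathsf{skip}|C'):R\Rrightarrow Q$ infer $(C|C'):P\Rrightarrow Q$.
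- **rIf.** From $P\Rightarrow E\doteq E'$ and judgments $P\wedge\triangleleft E\Rrightarrow Q$ and $P\wedge\triangleleft\neg E\Rrightarrow Q$ for the two branches, infer $P\Rrightarrow Q$ for the conditional.
- **rWh.** Let $J_l,J_r,J_b$ be the conditions under which the loop performs a left, right or joint iteration. Suppose each kind of iteration satisfies $I\wedge J\Rrightarrow I$ for its condition $J$, and $I\Rightarrow J_l\vee J_r\vee E\doteq E'$. Infer $I\Rrightarrow I\wedge\triangleleft\neg E\wedge\triangleright\neg E'$ for the loop.

We also have the usual rules of sequence, consequence, conjunction and disjunction. Hoare's rules for sequence, conditional and loop apply on one side of a split whose other side is $\mathsf{skip}$. All side conditions are arithmetical, hence instances of validity of formulas. Completeness is relative to that validity, in Cook's sense [7].

**Theorem 3 (soundness and completeness).** *A biprogram judgment is derivable iff it is valid. Hence a judgment about two clients is correct iff it has a certificate whose biprogram judgments are derivable.*

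## 7 Related work

The closest work is [1] and its successor [2], both of which prove soundness only. The linking and second order frame rules of [2] concern one let-free client aligned with itself, under hypotheses that imply local equivalence. Theorem 1 has none of these restrictions. On the other hand, [2] can hide a coupling on a dynamically changing part of the shared heap. Here such a coupling must be written explicitly in $R_m$ and $S_m$, as in [1].

For closed programs, Cook completeness follows by running one program after the other [8, 9]. That construction cannot use a relational hypothesis. Nagasamudram, Banerjee and Naumann [3] prove *alignment completeness* for programs without heap or procedures: a proof by a product automaton can be turned into a deduction. They pose completeness for entailments between relational judgments as a further problem. Our question is whether suitable alignments exist at all, given hypotheses about stateful libraries.

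D'Osualdo, Farzan and Dreyer [4] show that one alignment can be insufficient under relational hypotheses, and they combine differently aligned proofs by conjunction. Condition 3 of a certificate uses that idea, and Theorems 1 and 2 say how often it must be used. Dardinier, Martinček and Müller [5] prove relative completeness for properties of any number of programs with arbitrary quantifier alternation, in a language without heap or calls. Cheng and Farzan [6] construct products of recursive programs that remain recursive programs, whereas we encode the stack in an integer.

Several ingredients are borrowed. The single-loop form is folklore [10] and is used for alignment in [3]. Replaying a trace by a program is the usual definability argument for trace semantics, as in Jeffrey and Rathke [11]. The letters are abstract predicates [12], and the parameter is a prophecy variable [13]. The treatment of calls in Appendix C is a relational form of adaptation [14]. What we add is the semantics by sets of refperms, the argument that yields either a script or an alignment, and the matching bounds.

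## 8 Conclusion

Aligning calls is a complete way to use relational hypotheses about libraries with private state. Without observers, one fixed weaving per module is enough, and this is optimal.

The result has limits. The invariants in the completeness proof use arithmetic coding and $\#$, so it does not promise simple annotations. Scripts diverge off their trace, so we claim no converse for libraries that are promised to terminate. Read effects are handled through the log rather than by alignment (Appendix D).

Finally, $\mathsf{any}$ cannot be dropped from scripts. Let an ambient $m$ have specification $\mathit{true}\leadsto\mathit{true}\,[\mathsf{alloc}.f]$, and run $x:=\mathsf{new}\ K;\ x:=\mathsf{null};\ m()$ from the empty heap. The specification allows $m$ to change the lost object, but code without $\mathsf{any}$ cannot reach it. Completeness for such code would need further rules about reachability.

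## A Semantic consistency theorem

Throughout, fix the values of the logical variables free in $P$ and $Q$.

### From biprograms to libraries

**Lemma 2 (following executions).** *Suppose $CC$ cannot fault from $w$. Take terminating executions of its projections from the states of $w$. Run $CC$, choosing allocations and records as those executions do, and choosing the new sets $U_i$ in any legal way. If (1) can be met at each synchronized call, the run terminates in the final states of the two executions.*

*Proof.* By induction on steps, what remains of the biprogram projects to what remains of the executions. A conditional that does not fault takes the branch that both executions take. A loop starts an iteration on a side only if that side's test is true, and it exits only if both tests are false. Every iteration consumes a step of some execution, so the run is finite. ∎

**Lemma 3 (consistency).** *A judgment with a certificate is correct.*

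*Proof.* Fix an implementation and initial data satisfying $\Lambda\wedge P$, and give the extra variables any values. A faulting trace of $C$ gives a faulting run of $(D|\mathsf{skip})$, contrary to condition 1. The same holds on the right.

Take accepted terminating traces, with their chains of private states, and executions of $D,D'$ with these traces. Fix $j$ and a value of $z$. Follow the executions with $CC_j$, starting from the induced world. We maintain that each $U_i$ is contained in the set induced by the current private states.

- Carrying $U_i$ along maintains this. Either the private states of $M_i$ are unchanged or (obs) applies, and $L_i$ is preserved by extension.
- When a one-sided call replaces $U_i$, choose $\emptyset$.
- At a synchronized call, choose the induced set. This meets (1): if $\rho\in U_i$ and $R_m$ holds at $\rho$, then $L_i$ holds at $\rho$, and (rel) gives $S_m$.

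By Lemma 2 and condition 2, the run ends in a world satisfying $Q_j$. By positivity, the induced final world satisfies $Q_j$. That world does not depend on $j$ or $z$, so it satisfies $Q$ by condition 3. ∎

### Scripts

Let $(m_j,\sigma_j,\tau_j)$, for $1\le j\le n$, be the records of one part $M_i$ in a trace, and let $\tau_0$ be the initial state of the trace. The *script* for this part has a private counter $c$, a private variable $p_o$ for each object $o$ of $\tau_n$, and temporaries.

The body of $m$ diverges unless $c=j-1$ for some $j$ with $m_j=m$. In that case it does the following, where $K$ is the class of $o$.

1. Set $p_o:=\mathsf{any}\ K$ for each object $o$ of $\sigma_j$ that is not in $\tau_{j-1}$.
2. Diverge unless the $p_o$ for $o$ in $\sigma_j$ are non-null and distinct, and $o\mapsto p_o$ maps $\sigma_j$ onto the current shared state. This is a quantifier-free test, which includes $\mathsf{alloc}$.
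3. Set $p_o:=\mathsf{new}\ K$ for each object $o$ of $\tau_j$ that is not in $\sigma_j$.
4. Assign the shared variables and fields so that the state is the image of $\tau_j$. Set $c:=j$.

This code never faults. From any private state, a terminating call is the image of $(\sigma_j,\tau_j)$ under the final map $p$, and it leaves $p_o$ unchanged for $o$ in $\tau_{j-1}$. Specifications are invariant under renaming, so the scripts form a library. Started with $c=0$ and $p_o=o$ for $o$ in $\tau_0$, it accepts the trace by always choosing $p_o=o$.

### The grid of two traces

Fix terminating traces $t,t'$, a refperm $\pi$ between their initial states, and $i\ge1$. Fix an upward closed set $Z$ of refperms extending $\pi$ between their final states. Write the $M_i$-records of $t$ as above, and those of $t'$ as $(m'_l,\sigma'_l,\tau'_l)$ for $1\le l\le n'$.

The *grid* has points $\alpha=(j,l)$ with $0\le j\le n$ and $0\le l\le n'$. Let $X_\alpha$ be the set of refperms between $\tau_j$ and $\tau'_l$ that extend $\pi$. Objects stay allocated, so these are also refperms between later states.

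We define $W_\alpha\subseteq X_\alpha$ by backward induction. Put $W_{(n,n')}=X_{(n,n')}\cap Z$. At any other point $\alpha=(j,l)$, let $W_\alpha$ consist of those $\rho\in X_\alpha$ that *pass* every edge out of $\alpha$.

- There is a *left edge* to $\beta=(j+1,l)$ if $j<n$ and $m_{j+1}$ is an observer. The refperm $\rho$ passes it if $\rho\in W_\beta$. *Right edges* are symmetric.
- There is a *joint edge* to $\beta=(j+1,l+1)$ if $j<n$, $l<n'$ and $m_{j+1}=m'_{l+1}=m$. The refperm $\rho$ passes it if the following holds for every refperm $\rho_1\supseteq\rho$ between $\sigma_{j+1}$ and $\sigma'_{l+1}$. If $R_m$ holds of $(\sigma_{j+1},\sigma'_{l+1},\rho_1)$, then $S_m$ holds of $(\tau_{j+1},\tau'_{l+1},\rho_1)$ with $U_i$ the set of extensions of $\rho_1$ in $W_\beta$.

By the same induction, each $W_\alpha$ is upward closed in $X_\alpha$. Say that $(i,t,t',Z)$ is *realizable at* $\pi$ if $\pi\in W_{(0,0)}$. This is an arithmetical condition.

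**Lemma 4 (definability).** *Suppose $(i,t,t',Z_i)$ is realizable at $\pi$ for every $i\ge1$. Then the scripts of $t$ and $t'$, with suitable couplings, implement $\Phi$. They accept $t$ and $t'$ from private states coupled at $\pi$, ending in private states whose induced sets are contained in the $Z_i$.*

*Proof.* Fix $i$, and mark the private variables on the right by primes. Let $L_i(h,h',\rho)$ hold iff $(c,c')$ is a grid point and there is $u\in W_{(c,c')}$ with
$$\rho(p_o)=p'_{u(o)}\quad\text{for all }o\in\operatorname{dom}u. \tag{2}$$
This is preserved by extending $\rho$.

For (obs), a terminating left call of an observer moves the counters along a left edge. The witness $u$ passes that edge, and the variables in (2) are unchanged, so $u$ remains a witness. The right side is symmetric.

For (rel), consider terminating calls of $m$ on both sides. Suppose that beforehand $R_m$ holds at $\rho$, and $L_i$ holds at $\rho$ with witness $u\in W_{(j,l)}$. Both calls terminate, so $m_{j+1}=m'_{l+1}=m$, and there is a joint edge to $\beta=(j+1,l+1)$.

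Let $p,p'$ be the maps after the calls. Then $\rho_1=p'^{-1}\circ\rho\circ p$ is a refperm between $\sigma_{j+1}$ and $\sigma'_{l+1}$, and it extends $u$ by (2). By invariance under renaming, $R_m$ holds at $\rho_1$. Since $u$ passes the edge, $S_m$ holds of $(\tau_{j+1},\tau'_{l+1},\rho_1)$ with the set taken from $W_\beta$.

As $W_\beta$ is upward closed, $L_i$ holds of a refperm between the states after the calls exactly when its pullback along $p,p'$ lies in $W_\beta$. So invariance under renaming gives $S_m$ in the induced world.

Along $t$ and $t'$ the maps $p,p'$ are identities. Initially $u=\pi$ witnesses $L_i$. At the end, each member of the induced set extends a member of $W_{(n,n')}\subseteq Z_i$, and so lies in $Z_i$. ∎

### The weavings

For $i\ge1$, let $Q_i$ be a formula, given by Lemma 1, that expresses the following two conditions.

- **(Run)** The two logs code terminating traces $t,t'$ of $C,C'$ that end in the current shared states. Their initial states, with the current refperm $\pi$, satisfy $P$.
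- **(Test)** If $z$ codes $(i,t,t',Z)$ for these traces, with $Z$ as in the definition of the grid and $U_i\subseteq Z$, then this tuple is realizable at $\pi$.

Enlarging $U_i$ can only falsify the antecedent of (Test), so $Q_i$ is positive.

The *guided weaving* $GW$ is a standard weaving whose guards use $z$. If $z$ codes no tuple $(i,t,t',Z)$ that defines a grid for $\pi$, it moves like $LS_1$. Otherwise it moves like $LS_i$, except when both sides are waiting. In that case let $\alpha$ be the pair of numbers of $M_i$-calls in the two logs. It selects the first of the moves left, right, joint such that:

- some $\rho\in U_i\cap X_\alpha$ fails the corresponding edge out of $\alpha$; and
- each moving side is about to make the call named by that edge.

If there is no such move, it moves like $LS_i$. These guards are definable by Lemma 1.

**Lemma 5 (weavings).** *Suppose neither client has a faulting trace from a pair of states that satisfies $P$ at some refperm. Then $GW:\Lambda\wedge P\Rrightarrow Q_1\wedge\dots\wedge Q_k$ is valid. If $M_i$ has no observers, $LS_i:\Lambda\wedge P\Rrightarrow Q_i$ is valid.*

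*Proof.* A finished side is selected only when both have finished, and then the loop exits. A joint move occurs only when both sides are about to call the same procedure. So aligned tests never cause a fault. Any other fault would give a faulting trace of a client. Condition (Run) holds at termination by construction.

For (Test), take a terminating run with traces $t,t'$. Suppose $z$ codes $(i,t,t',Z)$ and this tuple is not realizable at $\pi$. We show that $U_i\not\subseteq Z$ at the end. The invariant at the loop head is
$$U_i\cap X_\alpha\not\subseteq W_\alpha, \tag{3}$$
where $\alpha=(j,l)$ counts the $M_i$-calls made so far.

Initially $\pi\in U_i$ by $\Lambda$, and $\pi\notin W_{(0,0)}$. A move of a side that is not waiting leaves $\alpha$ unchanged and carries $U_i$ along, so it preserves (3).

Suppose both sides are waiting and $\alpha\ne(n,n')$. By (3), some $\rho\in U_i\cap X_\alpha$ fails an edge out of $\alpha$. The run has traces $t,t'$, so the calls named by that edge are pending. Hence $GW$ moves along an edge, to $\beta$ say, that some such $\rho$ fails. If $M_i$ has no observers, this must be the joint edge, and $LS_i$ makes the same move. There are two cases.

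- *The edge is one-sided.* The call is to an observer, so $\rho$ stays in $U_i$. Also $\rho\in X_\beta\setminus W_\beta$. Thus (3) holds at $\beta$.
- *The edge is joint.* The current shared states are $\sigma_{j+1}$ and $\sigma'_{l+1}$. Some $\rho_1\supseteq\rho$ satisfies $R_m$ there, while $S_m$ fails at $\rho_1$ after the calls with the set taken from $W_\beta$. By upward closure $\rho_1\in U_i$. So by (1), $S_m$ holds at $\rho_1$ with the new $U_i$, which is a subset of $X_\beta$. Since $S_m$ is positive, the new $U_i$ is not contained in $W_\beta$. Thus (3) holds at $\beta$.

At termination $\alpha=(n,n')$, and (3) gives $U_i\not\subseteq Z$. ∎

### Proof of Theorem 1

Lemma 3 gives (c)⇒(a). The implications (a)⇒(b), (d)⇒(c) and (e)⇒(c) are immediate. Assume (b). We prove (d), and also (e) if there are no observers.

Suppose $C$ has a faulting trace from $\sigma$, where $(\sigma,\sigma',\pi)$ satisfies $P$. Use the scripts of that trace on the left, scripts that always diverge on the right, and couplings that are always true. Then (obs) is trivial and (rel) is vacuous, so this implementation contradicts (b). The same argument applies to $C'$.

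Hence condition 1 holds for $C^\flat$ and $C'^\flat$. Lemma 5 gives condition 2 for $GW$, and also for $LS_1,\dots,LS_k$ if there are no observers.

For condition 3, let a world $v$ with refperm $\pi$ satisfy $\forall z.\ Q_1\wedge\dots\wedge Q_k$. Condition (Run) supplies traces $t,t'$ whose initial states satisfy $P$ at $\pi$. Taking $z$ to code $(i,t,t',U_i)$ shows that this tuple is realizable at $\pi$, for each $i$.

Apply Lemma 4 with $Z_i=U_i$. By (b), the induced final world satisfies $Q$. It has the shared states and refperm of $v$, and its sets are contained in those of $v$. Since $Q$ is positive, $v\models Q$. ∎

## B The number of alignments

Both examples for Theorem 2 have no classes. The only refperm is therefore $\emptyset$, and every step other than a call is deterministic. Thus, once the initial state is fixed, an execution of an instrumentation is determined by the results of its calls.

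When we follow executions by Lemma 2, we always choose $U_i=\{\emptyset\}$. The resulting run of a parameter-free biprogram is independent of $z$.

**Proof of Theorem 2(a).** Let $M_i=\{f_i\}$, with unary specification $\mathit{true}\leadsto\mathit{true}\,[x_i]$ and relational specification $\lambda_i\Rrightarrow\lambda_i\wedge x_i\doteq x_i$. Take
$$C=f_1();\dots;f_k(),\qquad C'=f_k();\dots;f_1(),\qquad P=\mathit{true},\qquad Q=\bigwedge_i x_i\doteq x_i .$$
Both calls of $f_i$ start from the initial private states of $M_i$, which are coupled. So (rel) and the frames show that the judgment is correct.

Suppose it has a parameter-free certificate of size $n<k$. Start with all variables $0$, and take as *base* executions those in which every call leaves its variable at $0$. Each $CC_j$ follows them by Lemma 2. The two orders of calls are opposite, so each of these runs synchronizes at most one $f_i$. Hence some $f_e$ is synchronized by none of them.

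Change the right execution so that $f_e$ sets $x_e$ to $1$. Each $CC_j$ runs as before until it makes that call, so the call is again one-sided. Every synchronized call is to another procedure and meets (1).

By Lemma 2, all the $CC_j$ end in the same world, and every $Q_j$ holds there for every $z$. But $Q$ fails there, contrary to condition 3. ∎

**Proof of Theorem 2(b).** Let $f$ be an observer with unary specification $\mathit{true}\leadsto\mathit{true}\,[y]$ and relational specification
$$\lambda_1\wedge a\doteq a\wedge b\doteq b\Rrightarrow y\doteq y .$$
Let $C$ be
$$s:=0;\ \ \mathsf{for}\ 0\le a<d\ \mathsf{do}\ \ \mathsf{for}\ 0\le b<d\ \mathsf{do}\ \ (f();\ s:=s+y),$$
and let $C'$ be the same with the two loops interchanged. Take $P$ to be $d\doteq d$ and $Q$ to be $s\doteq s$.

By (obs), every private state reached on the left is coupled with every one reached on the right. By (rel), the two calls for a cell $(a,b)$ return the same $y$. So the judgment is correct.

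Given a parameter-free certificate of size $n$, take $d=n+1$ and base executions in which every call sets $y$ to $0$. The $d$ cells with $a+b=d-1$ are visited in opposite orders by the two clients. Each base run therefore synchronizes at most one of these cells with itself. Choose one that no base run synchronizes with itself, and change its right call to return $1$.

Each $CC_j$ runs as before up to that call. The call is either one-sided or synchronized with the call for a different cell, and in the latter case (1) is vacuous. All other synchronized calls return $0$ on both sides. As before, the common final world satisfies every $Q_j$ for every $z$, but the two sums differ. ∎

## C Soundness and completeness theorem

**Lemma 6 (restriction).** *Suppose no guard of $CC$ depends on $\pi$ or the $U_i$. Let $\rho\supseteq\pi$ be a refperm between the states of $w$. A run from $w$ to $v$ gives a run from $w@\rho$ to $v@\rho$. A faulting run from $w$ gives one from $w@\rho$.*

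*Proof.* Restrict every world of the run. Tests, guards and unary specifications are unaffected. Condition (1) is required for fewer refperms.

Restriction also commutes with carrying $U_i$ along. If a refperm between the new states extends both $\rho$ and some $u\in U_i$, then $u\cup\rho$ is a refperm between the old states. It lies in $U_i$ and extends $\rho$. The other inclusion is immediate. ∎

**Lemma 7 (adaptation).** *Every valid judgment about a call biprogram $KK$ is derivable.*

*Proof.* Let $a$ and $r$ be fresh logical variables. Let $F(a)$ say that the current world arises from the world coded by $a$ through a change permitted by $KK$. Making no change is permitted, so $\mathit{World}(a)$ implies $F(a)$. By rUnary, consequence and rFrame,
$$KK:\ \mathit{World}(a)\wedge\mathit{Pre}\Rrightarrow\mathit{Post}\wedge F(a). \tag{4}$$
For a one-sided call, this postcondition says exactly that the world is an outcome of $KK$ from $a$.

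For $KK=\lfloor m()\rfloor$ we must also derive (1). Frame $\mathit{Rp}(r)$ onto rCall and apply rLater, obtaining
$$KK:\ \Diamond(\mathit{Pre}\wedge\lambda_i\wedge R_m\wedge\mathit{Rp}(r))\Rrightarrow\Diamond(S_m\wedge\mathit{Rp}(r)). \tag{5}$$
Let the arithmetical formula $\theta(a,r)$ say that $r$ codes an extension of the refperm of world $a$ at which that world satisfies $\lambda_i\wedge R_m$. It does not depend on the current world.

The formula $\mathit{World}(a)\wedge\mathit{Pre}\wedge\theta$ implies the precondition of (5). In the case $\neg\theta$, frame $\neg\theta$ onto rUnary. Consequence, disjunction and rAll then give
$$KK:\ \mathit{World}(a)\wedge\mathit{Pre}\Rrightarrow\forall r.\ \big(\theta(a,r)\Rightarrow\Diamond(S_m\wedge\mathit{Rp}(r))\big).$$
This postcondition is (1). Conjoining it with (4), we again obtain a postcondition saying exactly that the world is an outcome from $a$. In either case, call this postcondition $\mathit{Out}(a)$.

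Now let $KK:P\Rrightarrow Q$ be valid, and let $\hat P(a)$ say arithmetically that $a$ codes a world satisfying $P$. Absence of faults gives $\mathit{World}(a)\wedge\hat P(a)\Rightarrow\mathit{Pre}$. By rFrame, consequence and rEx,
$$KK:\ \exists a.\,(\mathit{World}(a)\wedge\hat P(a))\Rrightarrow\exists a.\,(\mathit{Out}(a)\wedge\hat P(a)).$$
The precondition is equivalent to $P$, and by validity the postcondition implies $Q$. ∎

### Proof of Theorem 3

*Soundness.* Rule rLater is sound by Lemma 6. Rule rCall is (1) at $\rho=\pi$. Rule rFrame is sound because every outcome of a call is a permitted change. In rAll and rEx the runs do not depend on $z$. The loop rules follow by induction on the number of iterations. The remaining rules follow directly from the semantics.

*Completeness.* Let $\mathit{wlp}(CC,Q)$ be the set of worlds from which $CC$ cannot fault and can terminate only in $Q$. Runs are finite sequences of arithmetically described steps, so this set is definable by Lemma 1.

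We first treat $(C|\mathsf{skip})$ and $(\mathsf{skip}|C)$ by induction on $C$. Primitives are covered by rPrim, and calls by Lemma 7. For a sequence, use the $\mathit{wlp}$ of the second part as intermediate assertion. For a conditional, split the precondition by the test. For a loop, use its own $\mathit{wlp}$ as invariant. General splits follow by rSplit, with intermediate assertion $\mathit{wlp}((\mathsf{skip}|C'),Q)$.

Now use induction on biprograms. Synchronized calls are covered by Lemma 7. Sequences and conditionals are treated as before, and absence of faults supplies the side condition of rIf.

For a loop, let $I$ be its $\mathit{wlp}$ for $Q$. An iteration performed from $I$ cannot fault and must end in $I$, so the three premises of rWh are valid. Two are splits and the third concerns the body, so all three are derivable. The side condition holds because the loop cannot fault from $I$. Finally, $P\Rightarrow I$ by validity, and $I\wedge\triangleleft\neg E\wedge\triangleright\neg E'\Rightarrow Q$ because the loop exits there.

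The second sentence of the theorem now follows from Theorem 1. ∎

## D Stateless libraries and read effects

In the formal semantics of [1], procedures have no private state. Call an implementation *stateless* if every set of private states is a singleton and every coupling is always true. For such an implementation, declaring a procedure to be an observer imposes no constraint. The next result reduces this setting to Theorem 1.

**Proposition 1.** *Suppose all module procedures are observers and $Q$ has no letters. Then $C|C':P\Rrightarrow Q$ holds for all stateless implementations iff*
$$C|C':\ \mathit{Rp}(\emptyset)\wedge\Diamond(\mathit{Rp}(r)\wedge P)\ \Rrightarrow\ \Diamond(\mathit{Rp}(r)\wedge Q)$$
*is correct, where $r$ is fresh.*

*Proof.* For a stateless implementation the two judgments say the same, with $r$ naming the initial refperm.

In the displayed judgment, an arbitrary implementation starts from private states coupled at $\emptyset$. By (obs), any two private states reachable from these are coupled at $\emptyset$, hence at every refperm. Erasing the private states from the reachable transitions therefore gives a stateless implementation. It accepts every trace that the original accepts from those initial states. ∎

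A frame may also list read effects. Following [1], call records $(m,\sigma,\tau)$ and $(m,\dot\sigma,\dot\tau)$ *compatible* if the following holds, in both orders. Every refperm under which $\sigma,\dot\sigma$ agree on the readable locations extends to one under which $\tau,\dot\tau$ agree on the locations changed or allocated between $\sigma$ and $\tau$. Records of different procedures are always compatible.

A library *respects read effects* if any two of its transitions, equal or not, have compatible records. Compatibility is arithmetical, and it is invariant under renaming each of the two records separately.

**Proposition 2.** *Theorems 1 and 3 hold for libraries that respect read effects, after two changes. The primitive $\mathsf{log}$ has no outcome if the trace it would record contains an incompatible pair. An instrumentation need agree with its client only on traces whose records are pairwise compatible.*

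*Proof.* Accepted traces have pairwise compatible records, so Lemma 3 is unaffected. In $C^\flat$, every call is followed by $\mathsf{log}$ before the next step of $C$. Hence its terminating and faulting traces have pairwise compatible records. We may therefore add this property to (Run), and restrict the hypothesis of Lemma 5 to such traces.

The scripts of such traces respect read effects, since their transitions are renamed records. The rest of Appendix A is unchanged. Appendix C uses only that the semantics of $\mathsf{log}$ is arithmetical. ∎

Finally, the two sides may be required to share their ambient code and its specifications. For certificates over $C^\flat$ and $C'^\flat$, condition 3 may then also assume that the ambient records in the two logs are compatible with each other. This is sound because they come from one library. The converse still holds: on both sides use one ambient program that contains both scripts and selects between them by a private flag.
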